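\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Ranks of homogeneous Ulrich bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=G/P$ be a rational homogeneous space of dimension $N$, where $G$ is simple of rank $\ell$. We bound from below the rank of a homogeneous Ulrich bundle on $X$, with no irreducibility assumption and for an arbitrary polarization. The rank is at least $\ell^{\frac12\log_2(N/\ell)-C}$, where $C$ is an absolute constant. It is also at least $N/C$, except on projective spaces and point--hyperplane flag varieties in their minimal embeddings. The second bound is optimal up to the constant.
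\end{abstract}

\noindent\textbf{MSC}: Primary 14J60; Secondary 14M17, 17B10

\noindent\textbf{Keywords:} Ulrich bundle, homogeneous bundle, Ulrich complexity, BGG resolution

\section{Introduction}

Ulrich bundles have the simplest cohomology that a projective embedding allows. On a smooth complex projective variety $X$ of dimension $N$ with a very ample line bundle $\cO_X(1)$, they are the nonzero vector bundles $E$ for which $E(-1),\ldots,E(-N)$ have no cohomology. The corresponding modules go back to Ulrich \cite{Ul}.

Eisenbud, Schreyer and Weyman \cite{ESW} asked whether such bundles always exist, and how small their rank can be. Anghel \cite{An} recently gave a negative answer to the first question. The second is the problem of Ulrich complexity \cite{BES}. For hypersurfaces the rank is expected to grow exponentially with the dimension, and Lopez, Raychaudhury and Takahashi \cite{LRT} obtained a linear lower bound.

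On a rational homogeneous space $G/P$ the natural candidates are the homogeneous bundles, and earlier work has concentrated on the irreducible ones. In Picard number one, these were classified by Costa and Mir\'o-Roig \cite{CM1} in type $A$, by Fonarev \cite{Fon} in types $B$, $C$, $D$, and by Lee and Park \cite{LP} in the exceptional types. In many cases there are none.

In higher Picard number the classification results concern the minimal ample class. Costa and Mir\'o-Roig \cite{CM2} treated the point--hyperplane flag variety $F(1,n-1;n)$, where the smallest rank is one. Coskun, Costa, Huizenga, Mir\'o-Roig and Woolf \cite{CCHMW} excluded irreducible homogeneous Ulrich bundles on flag varieties with three or more steps. In Picard number at least two, they were excluded by Fang and Nakayama \cite{FN} in types $B$, $C$, $D$, and by Nakayama \cite{Na} in types $E_6$, $F_4$, $G_2$.

These results leave open whether homogeneous Ulrich bundles of small rank appear once one allows reducible bundles or other polarizations. We settle this question in large dimension.

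\begin{thm}[Theorem \ref{main}]\label{intro}
There is an absolute constant $C$ with the following property. Let $G$ be simple of rank $\ell$, let $X=G/P$ have dimension $N\ge1$, and let $E$ be a homogeneous Ulrich bundle on $X$ for some polarization. Then
\begin{itemize}
\item[(1)] $\rk E\ge \ell^{\frac12\log_2(N/\ell)-C}$;
\item[(2)] $\rk E\ge N/C$, unless $X$ is $\mathbb P^N$ or $F(1,n-1;n)$ with its minimal ample class.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
For each $r$, apart from the two families in (2), only finitely many spaces $G/P$ with $G$ simple carry a homogeneous Ulrich bundle of rank at most $r$ for some polarization. For each $A$, the existence of such a bundle of rank at most $N^A$ bounds both $N/\ell$ and the Picard number in terms of $A$.
\end{cor}

For example, on complete flag varieties, Lagrangian Grassmannians and spinor varieties the rank is at least $\ell^{\frac12\log_2\ell-O(1)}$, which outgrows every power of the dimension. Both exceptions in (2) are necessary, and the Grassmannians $Gr(2,n)$ show that (2) is optimal up to the constant (Remark \ref{examples}). We do not claim that (1) is optimal, we do not compute $C$, and the method does not apply to non-homogeneous bundles.

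The proof uses the criterion of Fonarev \cite{Fon}, Fang \cite{Fa} and Nakayama \cite{Na}: an irreducible homogeneous bundle is Ulrich exactly when certain $N$ rational numbers are $1,\ldots,N$. We call the number of missing values the \emph{defect}. We show that an Ulrich bundle whose composition factors all have large defect has many composition factors. We then show that an irreducible bundle of small rank has defect proportional to $N$. For complete flag varieties the latter is a Diophantine statement about slopes of lines in the plane.

\paragraph{Plan of the paper}
Section 2 fixes notation, states the main theorem in terms of weights, and describes how the cohomology of composition factors can cancel. Section 3 proves the two statements above for classical groups and deduces the main theorem.

\paragraph{Notations and conventions}
\begin{itemize}
\item $[N]$: the set $\{1,\ldots,N\}$;
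\item $|S|$: the cardinality of a finite set $S$;
\item $a\ll b$, $b\gg a$, $a=O(b)$: $|a|\le cb$ for a constant $c$, which is absolute unless a subscript says otherwise;
\item $E_\nu$: the irreducible homogeneous bundle with highest weight $\nu-\rho$;
\item $T_\nu$ and $\delta(\nu)$: its associated datum and its defect.
\end{itemize}

\section{Preliminaries}

We work over $\mathbb C$.

\subsection{Rational homogeneous spaces}

Let $G$ be a simple, simply connected group of rank $\ell$. Fix a maximal torus and a set $\Phi^+$ of positive roots, with simple roots $\alpha_1,\ldots,\alpha_\ell$ and fundamental weights $\lambda_1,\ldots,\lambda_\ell$. Put $\rho=\sum\lambda_i$. Let $W$ be the Weyl group, $s_\alpha$ the reflection in $\alpha$, and $(\,,)$ a $W$-invariant inner product.

For a nonempty $J\subset[\ell]$, let $P_J$ be the parabolic subgroup that contains the Borel subgroup of \emph{negative} roots and whose Levi factor $L$ has simple roots $\alpha_i$, $i\notin J$. Let $\Phi_L^+$ be the set of positive roots of $L$, and put $\Phi_J^+=\Phi^+\setminus\Phi_L^+$. Then $X=G/P_J$ has dimension $N=|\Phi_J^+|$ and Picard number $|J|$.

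Polarizations $\cO_X(1)$ correspond to weights $\omega=\sum_{j\in J}b_j\lambda_j$ with all $b_j>0$. We have $(\omega,\alpha)=0$ for $\alpha\in\Phi_L^+$ and $(\omega,\alpha)>0$ for $\alpha\in\Phi_J^+$.

\subsection{Homogeneous vector bundles}

A \emph{homogeneous bundle} is a bundle $E=G\times^{P_J}M$, where $M$ is a finite-dimensional $P_J$-module. Let $\Lambda_J$ be the set of integral weights $\nu$ with $(\nu,\alpha)>0$ for all $\alpha\in\Phi_L^+$. For $\nu\in\Lambda_J$, let $U_\nu$ be the irreducible $L$-module with highest weight $\nu-\rho$, and let $E_\nu$ be the associated bundle. Weyl's formula reads
\begin{equation}\label{weyl}
\rk E_\nu=\prod_{\alpha\in\Phi_L^+}\frac{(\nu,\alpha)}{(\rho,\alpha)},
\end{equation}
and every factor is at least $1$.

For $E=G\times^{P_J}M$, let $m_\nu$ be the multiplicity of $U_\nu$ in the $L$-module $M$. The set $\cM(E)=\{\nu\mid m_\nu>0\}$ indexes the composition factors of $E$. Clearly $\rk E\ge|\cM(E)|$, and $\rk E\ge\rk E_\nu$ for every $\nu\in\cM(E)$.

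In this notation the main theorem takes the following form.

\begin{thm}\label{main}
There is an absolute constant $C$ such that every homogeneous Ulrich bundle $E$ on $(G/P_J,\omega)$ satisfies
\begin{itemize}
\item[(1)] $\rk E\ge \ell^{\frac12\log_2(N/\ell)-C}$;
\item[(2)] $\rk E\ge N/C$, unless $G$ has type $A_\ell$ and $\omega\in\{\lambda_1,\lambda_\ell,\lambda_1+\lambda_\ell\}$, or $G$ has type $C_\ell$ and $\omega=\lambda_1$.
\end{itemize}
\end{thm}

\subsection{The associated datum and a cancellation criterion}

\begin{defi}
For $\nu\in\Lambda_J$ and $\alpha\in\Phi_J^+$, put $\varphi_\nu(\alpha)=(\nu,\alpha)/(\omega,\alpha)$. Following \cite{Fa,FN}, the image $T_\nu$ of $\varphi_\nu$ is the \emph{associated datum} of $E_\nu$. The \emph{defect} of $E_\nu$ is $\delta(\nu)=|[N]\setminus T_\nu|$.
\end{defi}

The polynomial
\[
\pi_\nu(t)=\prod_{\alpha\in\Phi^+}(\nu-t\omega,\alpha)
\]
has degree $N$ and zero set $T_\nu$, and it is positive for all sufficiently negative $t$. By the Borel--Weil--Bott theorem, $E_\nu$ is Ulrich if and only if $\delta(\nu)=0$ \cite{Fon,Fa,Na}.

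Now let $E=G\times^{P_J}M$ be any homogeneous Ulrich bundle. For $t\in[N]$, define a graph $\cG_t$ on $\cM(E)$ by joining distinct weights $\nu,\nu'$ when
\[
\nu'-t\omega=s_\alpha(\nu-t\omega)\quad\text{for some }\alpha\in\Phi^+.
\]
The next lemma says that cohomology cancels only along these edges. Computing the cohomology of homogeneous bundles by such a complex is a known technique; see \cite{OR,LQ}.

\begin{lem}\label{cancel}
For every $t\in[N]$ and every connected component $\mathcal D$ of $\cG_t$, we have $\sum_{\nu\in\mathcal D}m_\nu\pi_\nu(t)=0$.
\end{lem}

\begin{proof}
The weights $\nu-t\omega$ with $\nu\in\mathcal D$ lie in one $W$-orbit. If it is singular, every term vanishes. Otherwise let $\zeta$ be its strictly dominant element, and let $V$ be the irreducible $G$-module with highest weight $\zeta-\rho$. Let $\mathfrak g,\mathfrak p,\mathfrak l$ be the Lie algebras of $G,P_J,L$, and let $\mathfrak q$ be the parabolic opposite to $\mathfrak p$. Put $M'=M\otimes\mathbb C_{-t\omega}$. We use three standard facts.
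\begin{itemize}
\item[(a)] $\Hom_G(V,H^q(X,E(-t)))\cong\Ext^q_{(\mathfrak p,\mathfrak l)}(V,M')$ \cite[Theorem I]{Bo}.
\item[(b)] $V$ has a resolution whose $q$-th term is the direct sum of the generalized Verma modules $Z_w=U(\mathfrak g)\otimes_{U(\mathfrak q)}U_{w\zeta}$, taken over the $w\in W$ of length $q$ with $w\zeta\in\Lambda_J$. This is the parabolic BGG resolution of Lepowsky and Rocha-Caridi; see \cite[\S9.16]{Hu}.
\item[(c)] If the simple module with highest weight $w'\zeta-\rho$ is a composition factor of the Verma module with highest weight $w\zeta-\rho$, then $w\le w'$ in the Bruhat order \cite[\S\S5.1--5.2]{Hu}.
\end{itemize}
Suppose that a component $Z_{w'}\to Z_w$ of the differential in (b) is nonzero. Then $w\le w'$ by (c). The lengths differ by one, so $w'=s_\alpha w$ for some root $\alpha$.

As a $\mathfrak p$-module, $Z_w\cong U(\mathfrak p)\otimes_{U(\mathfrak l)}U_{w\zeta}$, so (b) is a $(\mathfrak p,\mathfrak l)$-projective resolution. Apply $\Hom_{\mathfrak p}(-,M')$ to it. The resulting complex is exact by (a), since $E$ is Ulrich. Its summand indexed by $w$ is $\Hom_{\mathfrak l}(U_{w\zeta},M')$, which has dimension $m_{w\zeta+t\omega}$.

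By the previous paragraph, the summands with $w\zeta+t\omega\in\mathcal D$ form a direct summand of the complex. Hence $\sum\operatorname{sgn}(w)\,m_{w\zeta+t\omega}=0$, the sum being over these $w$. Finally, $\pi_{w\zeta+t\omega}(t)=\operatorname{sgn}(w)\prod_{\alpha\in\Phi^+}(\zeta,\alpha)$.
\end{proof}

Let $\cG$ be the graph on $\cM(E)$ formed by the edges of all of $\cG_1,\ldots,\cG_N$.

\begin{cor}\label{degree}
Every vertex $\nu$ of $\cG$ has at least $\delta(\nu)$ neighbours.
\end{cor}

\begin{proof}
If $t\in[N]\setminus T_\nu$, then $\pi_\nu(t)\ne0$, so $\nu$ has a neighbour $\nu'$ in $\cG_t$ by Lemma \ref{cancel}. The positive root $\alpha$ of this edge is proportional to $\nu-\nu'$, and $(\nu+\nu',\alpha)=2t(\omega,\alpha)$. This equality excludes $\alpha\in\Phi_L^+$. Hence $(\omega,\alpha)\ne0$, and $\nu'$ determines $t$.
\end{proof}

\section{Ranks of homogeneous Ulrich bundles}

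Until the final proof, $G$ has type $A_{n-1}$, $B_n$, $C_n$ or $D_n$. We use the usual orthonormal coordinates. The roots are $e_i-e_j$ in type $A$. In the other types they are $\pm e_i\pm e_j$, together with $\pm e_i$ in type $B$ and $\pm2e_i$ in type $C$. Each index occurs in fewer than $2n$ positive roots. Write
\[
\omega=(x_1,\ldots,x_n),\qquad \nu=(y_1,\ldots,y_n).
\]
Then $x_1\ge\cdots\ge x_n$, and all $x_i-x_j$ and $y_i-y_j$ are integers. Outside type $A$ we may assume $x_n\ge0$, using the diagram automorphism in type $D$. Identifying each root with its negative, we have
\begin{equation}\label{slope}
\varphi_\nu(e_i\pm e_j)=\frac{y_i\pm y_j}{x_i\pm x_j}.
\end{equation}

\subsection{The number of composition factors}

Fix a homogeneous Ulrich bundle $E$ and write $\cM=\cM(E)$. Put $\kappa=1$ in type $A$ and $\kappa=2$ otherwise. For $\nu\in\cM$, set
\[
S(\nu)=\{(y_i-tx_i)^\kappa\mid i\in[n]\}\subset\mathbb Q[t].
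\]
This set has $n$ elements, because no root is orthogonal to both $\nu$ and $\omega$. Therefore
\[
d(\nu,\nu')=|S(\nu)\setminus S(\nu')|
\]
is symmetric and satisfies the triangle inequality. Neighbours in $\cG$ differ in at most two coordinates, so their distance is at most $2$.

A \emph{test polynomial} is an $F\in\mathbb Q[z_1,\ldots,z_n,t]$ that is $W$-invariant in $z$. We write $\deg F$ for its total degree, and put
\[
F_\nu(t)=F(\nu-t\omega,t),\qquad \cM_F=\{\nu\in\cM\mid F_\nu\ne0\text{ in }\mathbb Q[t]\}.
\]
We regard $\cM_F$ as an induced subgraph of $\cG$. The next lemma shows that a test polynomial of low degree cannot confine a weight of large defect to a small ball.

\begin{lem}\label{escape}
Let $F$ be a test polynomial, let $\nu_0\in\cM_F$, and let $\cC$ be the component of $\cM_F$ containing $\nu_0$. If $d(\nu_0,\nu)\le D$ for all $\nu\in\cC$, then
\[
\delta(\nu_0)\le 2\deg F+6nD.
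\]
\end{lem}

\begin{proof}
Choose $\nu_1\in\cC$ at maximal distance from $\nu_0$, and put $Q=S(\nu_0)\setminus S(\nu_1)$. Define
\[
H=F\cdot\prod_{g\in Q}\prod_{i=1}^n\bigl(z_i^\kappa-g(t)\bigr),\qquad
R(t)=\sum_{\nu\in\cC}m_\nu\,\pi_\nu(t)\,H_\nu(t)^2.
\]
Then $H$ is a test polynomial, and $\deg R\le N+2\deg F+4nD$. For $\nu\in\cC$, we have $H_\nu\ne0$ exactly when $S(\nu)\cap Q=\emptyset$. This holds for $\nu_1$. Hence $R(t)>0$ for sufficiently negative $t$, and $R\neq0$.

We claim that $R(t_0)=0$ for every $t_0\in[N]$. By $W$-invariance, $H_\nu(t_0)$ is constant on each component $\mathcal D$ of $\cG_{t_0}$. If this constant is nonzero, then $\mathcal D\subset\cM_F$, so $\mathcal D$ is contained in $\cC$ or disjoint from it. The claim now follows from Lemma \ref{cancel}.

Next we find a large factor of $R$. Let $I$ be the set of indices that give the elements of $S(\nu_0)\setminus Q$. Let $\pi^I$ be the product of the factors $(\nu_0-t\omega,\alpha)$ over the positive roots involving only indices in $I$. Then $\deg\pi^I\ge N-2nD$. Up to a nonzero constant, $\pi^I$ is the Vandermonde product of $S(\nu_0)\setminus Q$, multiplied in types $B$ and $C$ by the square roots of its elements. So $\pi^I$ divides $\pi_\nu$ whenever $S(\nu)\supset S(\nu_0)\setminus Q$.

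If $\nu\in\cC$ and $H_\nu\ne0$, then $S(\nu_0)\setminus S(\nu)\supset Q$, and equality holds by the choice of $\nu_1$. Thus $\pi^I$ divides every term of $R$. The nonzero polynomial $R/\pi^I$ has degree at most $2\deg F+6nD$. It vanishes on $[N]\setminus T_{\nu_0}$, because the zeros of $\pi^I$ lie in $T_{\nu_0}$.
\end{proof}

\begin{lem}\label{hankel}
Let $\nu_0,\nu'\in\cM$ and $d=d(\nu_0,\nu')\ge1$. There is a test polynomial $F$ of degree at most $8d^2$ such that $\nu_0\in\cM_F$ and $d(\nu,\nu')\ge d$ for all $\nu\in\cM_F$.
\end{lem}

\begin{proof}
Put $h_j=\sum_i z_i^{\kappa j}-\sum_{g\in S(\nu')}g^j$, and take the Hankel determinant $F=\det(h_{i+j})_{0\le i,j<2d}$. Its degree is at most $2d(2d-1)\kappa\le8d^2$.

For $\nu\in\cM$ we have $(h_j)_\nu=\sum_g\pm g^j$, where $g$ runs over the $2d(\nu,\nu')$ elements of the symmetric difference of $S(\nu)$ and $S(\nu')$. So the matrix factors as $V\Sigma V^{\mathsf T}$, where $V=(g^i)$ is a Vandermonde matrix with $2d$ rows and $2d(\nu,\nu')$ columns, and $\Sigma$ is diagonal with entries $\pm1$. This product is singular if $d(\nu,\nu')<d$, and nonsingular if $d(\nu,\nu')=d$.
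\end{proof}

\begin{prop}\label{growth}
Suppose that $\delta(\nu)\ge\delta$ for every $\nu\in\cM$. Then $\rk E\ge\delta$. If moreover $\delta\ge288\cdot4^an$ for an integer $a\ge0$, then $\rk E\ge\delta n^a$.
\end{prop}

\begin{proof}
Let $\beta(r)$ be the least cardinality of a ball $\{\nu\in\cM\mid d(\nu_0,\nu)\le r\}$ with $\nu_0\in\cM$. Corollary \ref{degree} gives $\beta(2)\ge\delta$, which proves the first assertion. We claim that
\begin{equation}\label{rec}
\beta(4r)\ge\frac{\delta}{288r^2}\,\beta(r)\qquad\text{for integers }2\le r\le\frac{\delta}{24n}.
\end{equation}

Fix $\nu_0\in\cM$ and put $h=\lceil\delta/(288r^2)\rceil$. We construct $\nu_1,\ldots,\nu_h\in\cM$ such that
\[
2r<d(\nu_0,\nu_j)\le3r,\qquad d(\nu_i,\nu_j)>2r\quad(1\le i<j\le h).
\]
Suppose that $\nu_1,\ldots,\nu_{j-1}$ have been found. Let $F$ be the product of the polynomials given by Lemma \ref{hankel} for the pairs $(\nu_0,\nu_i)$, $1\le i<j$. Then $\nu_0\in\cM_F$ and
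\[
2\deg F+6n\cdot 2r\le144r^2(j-1)+12nr<\delta.
\]
By Lemma \ref{escape}, some path in $\cM_F$ leads from $\nu_0$ to a weight at distance greater than $2r$. Let $\nu_j$ be the first such weight on the path. Then $d(\nu_0,\nu_j)\le2r+2\le3r$. Since $\nu_j\in\cM_F$, we also have $d(\nu_j,\nu_i)\ge d(\nu_0,\nu_i)>2r$ for $1\le i<j$.

The balls of radius $r$ about $\nu_1,\ldots,\nu_h$ are disjoint and lie in the ball of radius $4r$ about $\nu_0$. This proves (\ref{rec}). Applying it with $r=2\cdot4^j$ for $0\le j<a$, we obtain
\[
\rk E\ge|\cM|\ge\delta\prod_{j=0}^{a-1}\frac{\delta}{288\cdot4^{2j+1}}=\delta\Bigl(\frac{\delta}{288\cdot4^a}\Bigr)^a\ge\delta n^a.\qedhere
\]
\end{proof}

\subsection{Point sets with integer slopes}

By (\ref{slope}), the associated datum consists of slopes of lines joining the points $\pm(x_i,y_i)$. This subsection treats the resulting planar problem, and its notation is independent of the rest of the paper. We begin with a standard consequence of the divisor bound $\tau(R)\ll_\gamma|R|^\gamma$, valid for every $\gamma>0$.

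\begin{lem}\label{poles}
Let $A_1,A_2\in\mathbb Z[X,Y]$ be forms of degree $e$ with no common zero in $\mathbb P^1(\mathbb C)$ and with coefficients bounded by $B\ge2$. Suppose that $A_2$ has at least two distinct zeros. Then for every $\gamma>0$ there are $O_{e,\gamma}(B^\gamma)$ coprime pairs $(p,q)$ with $|p|,|q|\le B$ and $A_1(p,q)/A_2(p,q)\in\mathbb Z$.
\end{lem}

\begin{proof}
The resultant $R\ne0$ has size $B^{O_e(1)}$, and $RX^{2e-1}$ and $RY^{2e-1}$ lie in the ideal $(A_1,A_2)$. Hence $A_2(p,q)$ divides $R$ for each pair in question. If all zeros of $A_2$ are rational, then $A_2$ has two non-proportional integral linear factors. Their values divide $R$ and determine $(p,q)$, so there are at most $4\tau(R)^2$ pairs.

Otherwise $A_2$ has an irreducible integral factor $a\prod_{i=1}^k(X-\theta_iY)$ with $k\ge2$. The algebraic integer $\xi=a(p-\theta_1q)$ determines $(p,q)$, and its norm divides $a^{k-1}R$. This leaves at most $\tau(a^{k-1}R)^k$ possibilities for the ideal $(\xi)$.

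The conjugates $\xi_i$ have size at most $B^{O_e(1)}$, and their product is a nonzero integer. So the vector $(\lfloor\log|\xi_i|\rfloor)_i$ takes $O_e((\log B)^k)$ values. If two numbers $\xi$ have the same ideal and the same vector, their quotient is a unit whose conjugates all have absolute value below $3$. There are $O_e(1)$ such units, since their characteristic polynomials have bounded integer coefficients. The divisor bound completes the proof.
\end{proof}

\begin{prop}\label{parabola}
There is an absolute constant $\varepsilon>0$ such that the following holds for all large $m$. Let $\cP\subset\mathbb Q^2$ consist of $m$ points with distinct abscissae, and let $N\le m^2$. Suppose that certain pairs of points, called links, satisfy:
\begin{itemize}
\item[(a)] the slope of every link lies in $[N]$, and no three links have the same slope;
\item[(b)] every point is linked to at least $(1-\varepsilon)m$ points.
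\end{itemize}
Then $\cP$ lies on the graph of a polynomial of degree $2$. If moreover all links have distinct slopes, then $N\ge(1+\varepsilon)m^2/2$.
\end{prop}

The proof applies the determinant method of Bombieri and Pila \cite{BP} to L\"owner's matrices of difference quotients \cite{Lo}. A structure theorem in the same spirit for integer distances is due to Greenfeld, Iliopoulou and Peluse \cite{GIP}. Step 6 uses Tur\'an's variance argument \cite{Tu}, and Step 7 follows Moser's Fourier approach to additive bases \cite{Mo}.

\begin{proof}
We take $\varepsilon$ small and then $m$ large; implied constants do not depend on either. Write $\sigma(P,Q)$ for the slope of $PQ$. By (a) and (b), the links within any set of at least $m/2$ points have $\gg m^2$ distinct slopes. In particular $N\gg m^2$.

Call a rational number \emph{small} if its numerator and denominator are at most $m^{O(1)}$ in absolute value. Call a rational function small if it is a quotient of polynomials of degree $O(1)$ with small coefficients. Its reduced form is then small too, by the standard bound for factors of integer polynomials.

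\medskip\noindent\textbf{Step 1:} We may assume that all coordinates are small.

Translations and homotheties preserve slopes, so we may assume that some link joins $(0,0)$ to a point with abscissa $1$. A point linked to two points with small coordinates, by different slopes, has small coordinates. By (a), this applies to every point linked to both ends of the chosen link, hence to at least $m/2$ points. Every point is linked to three of these, and the three slopes are not all equal.

\medskip\noindent\textbf{Step 2:} The graph $\Gamma$ of a small rational function $f$ contains $\gg\sqrt m$ points of $\cP$.

Let $\xi_1<\cdots<\xi_m$ be the abscissae and put $k=\lfloor m/4\rfloor$. Let $K$ be the shorter of the intervals $[\xi_k,\xi_{2k}]$ and $[\xi_{2k},\xi_{3k}]$, and let $D$ be its length. Beyond the other interval, choose points $Q_j=(x_j,y_j)\in\cP$, $1\le j\le36$. Their abscissae are at distance at least $D$ from $K$.

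At least $m/8$ points over $K$ are linked to every $Q_j$. Among them we can find a set $I$ of $\gg\sqrt m$ points lying over a subinterval of length at most $D/\sqrt m$. Fix $\xi$ in that subinterval. For $P=(x,y)\in I$ put $\theta=(x-\xi)/(x_j-\xi)$. Then $|\theta|\le m^{-1/2}$ and
\[
\sigma(P,Q_j)=(y_j-y)\sum_{a=0}^{8}\frac{(x-\xi)^a}{(x_j-\xi)^{a+1}}+\theta^9\sigma(P,Q_j).
\]
This writes the integer matrix $(\sigma(P,Q_j))_{P,j}$ as a sum of two matrices. The first has rank at most $18$ and entries $O(N)$. The second has entries $O(Nm^{-9/2})$. Expanding by columns, we see that every $36\times36$ minor is $O(N^{36}m^{-81})=O(m^{-9})$, and is therefore zero.

By Cramer's rule there are small integers $c_j$, not all zero, with $\sum_jc_j\sigma(P,Q_j)=0$ for all $P\in I$. Put
\[
f(x)=\Bigl(\sum_j\frac{c_jy_j}{x_j-x}\Bigr)\Big/\Bigl(\sum_j\frac{c_j}{x_j-x}\Bigr).
\]
The denominator is a nonzero function with at most $35$ finite zeros. After deleting the corresponding points, we have $I\subset\Gamma$.

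\medskip\noindent\textbf{Step 3:} One of the following holds.
\begin{itemize}
\item[(I)] $f$ is a polynomial of degree at least $2$, and $\cP\subset\Gamma$.
\item[(II)] $f=cx+g(1/(x-x_0))$ with $x_0\in\mathbb Q$ and $g$ a nonconstant polynomial, and at most one point of $\cP$ is off $\Gamma$.
\end{itemize}

By Lemma \ref{poles} and Step 1, a small rational function with integer values at $\gg\sqrt m$ of our abscissae has at most one pole in $\mathbb P^1(\mathbb C)$. For $Q=(x_Q,y_Q)\in\cP$ put $f_Q=(f-y_Q)/(x-x_Q)$.

If $\Gamma$ were a line, then $Q_1,Q_2\notin\Gamma$ by (a). So $f_{Q_1}+f_{Q_2}$ would have two poles and integer values on $I$, which is impossible. Let $\Pi$ consist of the finite poles of $f$, together with $\infty$ if $f$ has a pole of order at least $2$ there. We have shown that $\Pi\ne\emptyset$.

Every element of $\Pi$ is a pole of $f_Q$, and so is $x_Q$ if $Q\notin\Gamma$. Taking $Q=Q_1$ shows that $\Pi$ is a single point, which is rational or $\infty$ by Galois invariance. Furthermore, if $Q$ is linked to $\gg\sqrt m$ points of $\Gamma$, then $Q\in\Gamma$ or $x_Q\in\Pi$.

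By (b), all but $2\varepsilon m$ points are linked to at least half of $I$. Thus $\Gamma$ contains at least $m/2$ points of $\cP$. Every point is linked to at least $m/4$ of these, so every point satisfies $Q\in\Gamma$ or $x_Q\in\Pi$. This gives (I) or (II).

\medskip\noindent\textbf{Step 4:} Put $e=\deg f-2$ in case (I) and $e=\deg g$ in case (II). Then $e\le1$.

Suppose that $e\ge1$. Parametrize $\Gamma$ by $u=x$ in case (I) and by $u=1/(x-x_0)$ in case (II). The slope between the points with parameters $u,v$ is, respectively,
\[
\sigma(u,v)=\frac{f(u)-f(v)}{u-v}\qquad\text{or}\qquad\sigma(u,v)=c-uv\,\frac{g(u)-g(v)}{u-v}.
\]
Write this polynomial as $\sum a_{ij}u^iv^j$. For $i,j\ge1$, the coefficient $a_{ij}$ is zero if $i+j>e+1$ and nonzero if $i+j=e+1$. Put $\Theta=\det(a_{ij})_{1\le i,j\le e}\ne0$. For tuples $\mathbf u=(u_0,\ldots,u_e)$ and $\mathbf v=(v_0,\ldots,v_e)$, with Vandermonde products $V(\mathbf u)$ and $V(\mathbf v)$, we have
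\[
\det\bigl(\sigma(u_i,v_j)-\sigma(u_i,v_0)-\sigma(u_0,v_j)+\sigma(u_0,v_0)\bigr)_{1\le i,j\le e}=\Theta\,V(\mathbf u)V(\mathbf v).
\]
Hence, if the entries are distinct and every $u_i$ is linked to every $v_j$, then
\begin{equation}\label{vand}
1\le|\Theta\,V(\mathbf u)V(\mathbf v)|\ll N^e.
\end{equation}

Split the parameters of $\cP\cap\Gamma$ into two sets $U,U'$, each of size at least $m/3$. In $U$ choose $2e+1$ successive groups $U_0<\cdots<U_{2e}$ of the same size $\gg m$. Let $\Delta$ be the least diameter of a group with odd subscript. Taking one entry from each even group gives $\gg m$ disjoint \emph{wide} tuples, which have $|V|\ge\Delta^{e(e+1)/2}$.

Now cut an odd group of diameter $\Delta$ into runs of $e+1$ successive elements. At least half of the runs have diameter $O(\Delta/m)$. These are $\gg m$ disjoint \emph{narrow} tuples, which have $|V|\ll(\Delta/m)^{e(e+1)/2}$. Do the same in $U'$.

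At most $(e+1)\varepsilon m$ points fail to be linked to all entries of a given tuple. So (\ref{vand}) holds for some pair of wide tuples and for some pair of narrow tuples. Comparing the two gives $m^{e(e+1)}\ll N^e\le m^{2e}$, whence $e=1$.

\medskip\noindent\textbf{Step 5:} Case (II) is impossible.

Here $\sigma(u,v)=c-auv$ with $a\ne0$. Let $u_0$ be a parameter of largest absolute value. For at least $m/2$ parameters $v$, the numbers $au_0v$ lie in an interval of length $N$. Two of these parameters satisfy $0<|au_0(v_1-v_2)|\le3m$.

Put $b=a(v_1-v_2)$. If $u$ is linked to both $v_1$ and $v_2$, then $bu=\sigma(u,v_2)-\sigma(u,v_1)$ is an integer, and $|bu|\le3m$. There are at least $m/2$ such $u$. The slopes between them have the form $c-ab^{-2}ij$, with integers $|i|,|j|\le3m$. By Erd\H os's multiplication table theorem \cite{Er}, there are only $o(m^2)$ such products $ij$. This is a contradiction.

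\medskip\noindent\textbf{Step 6:} $f$ is not a cubic polynomial.

Otherwise, after a shift of the parameter, $\sigma(u,v)=c+a(u^2+uv+v^2)$ with $a\ne0$ and $c$ small. Let $\mathcal Q$ be the set of primes $p\le m$ with $p\equiv2\pmod3$ for which $v_p(a)=0$ and $v_p(c)\ge0$. The last two conditions exclude $O(\log m)$ primes, whose reciprocals have sum $O(\log\log\log m)$. By Mertens' theorem for arithmetic progressions,
\[
\mu=\sum_{p\in\mathcal Q}(p^{-1}-p^{-2})\longrightarrow\infty\qquad(m\to\infty).
\]

Let $\chi(t)$ be the number of $p\in\mathcal Q$ with $v_p(t-c)=1$. For $t$ chosen uniformly in $[N]$, the event $v_p(t-c)=1$ has probability $p^{-1}-p^{-2}+O(1/N)$. Two such events are independent up to an error $O(1/N)$. So the mean of $(\chi-\mu)^2$ is at most $\mu+O(m^2/N)=\mu+O(1)$. Hence $\chi(t)=0$ for only $O(N/\mu)=o(m^2)$ values $t\in[N]$.

On the other hand, $u^2+uv+v^2$ has no nontrivial zero modulo a prime $p\equiv2\pmod3$. Its nonzero rational values therefore have even $p$-adic valuation. Thus $\chi$ vanishes at the slope of every link, a contradiction. We conclude that $\deg f=2$ and $\cP\subset\Gamma$.

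\medskip\noindent\textbf{Step 7:} If the links have distinct slopes, then $N\ge(1+\varepsilon)m^2/2$.

Suppose not. There are at least $(1-\varepsilon)m^2/2$ links. So $2N=(1+O(\varepsilon))m^2$, and the slopes of the links cover all but $O(\varepsilon N)$ elements of $[N]$. After an affine change of parameter, $\sigma(u,v)=u+v$.

Let $U$ be the set of parameters linked to one fixed point, and put
\[
\psi(s)=\frac1m\sum_{u\in U}\exp(2\pi i su/N).
\]
Since $U$ lies in an interval of length $N$, the function $|\psi|$ is $2\pi$-Lipschitz. All but $O(\varepsilon m^2)$ pairs in $U$ are links, and all but $O(\varepsilon m^2)$ links lie in $U$. Hence, for $0<s\le1$,
\[
|\psi(s)|^2=\Bigl|\frac1N\sum_{t=1}^N\exp(2\pi ist/N)\Bigr|+O(\varepsilon)=\frac{\sin\pi s}{\pi s}+O(\varepsilon).
\]
At $s=1$ this gives $|\psi(1)|\ll\sqrt\varepsilon$, so $|\psi(1-\sqrt\varepsilon)|^2\ll\varepsilon$ by the Lipschitz bound. The formula at $s=1-\sqrt\varepsilon$ then gives $\sqrt\varepsilon\ll\varepsilon$, which is false for small $\varepsilon$.
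\end{proof}

\subsection{The defect of an irreducible homogeneous bundle}

Fix $\nu\in\Lambda_J$. For each $t\in T_\nu\cap[N]$, choose one root $\alpha\in\Phi_J^+$ with $\varphi_\nu(\alpha)=t$. Call the remaining roots of $\Phi_J^+$ \emph{spare}. There are exactly $\delta(\nu)$ spare roots. A root with a non-integral value is spare, and of two roots with the same value at least one is spare.

A \emph{block} is a maximal set of indices on which $x_i$ is constant. Let $b$ be the number of blocks. We argue differently according to the size of $b$.

\subsubsection{Many blocks}

\begin{lem}\label{many}
There is an absolute constant $\eta>0$ such that, for all large $n$, the inequality $b\ge(1-\eta)n$ implies $\delta(\nu)\ge\eta^2n^2$.
\end{lem}

\begin{proof}
Take $\eta$ small compared with the constant $\varepsilon$ of Proposition \ref{parabola}, and suppose that $\delta(\nu)<\eta^2n^2$. Pick one index from each block. Outside type $A$, discard the index with $x_i=0$ if there is one. Discard also the indices occurring in more than $\eta n$ spare roots; there are at most $2\eta n$ of these. The remaining set $I$ has at least $(1-4\eta)n$ elements. Put $P_i=(x_i,y_i)$.

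In type $A$, take $\cP=\{P_i\mid i\in I\}$ and $m=|I|$. Link $P_i$ to $P_j$ when $e_i-e_j$ is a chosen root. By (\ref{slope}), Proposition \ref{parabola} applies, and the links have distinct slopes. But $N\le n^2/2<(1+\varepsilon)m^2/2$, a contradiction.

In the other types, take $\cP=\{\pm P_i\mid i\in I\}$ and $m=2|I|$. The abscissae are distinct, and $N\le n^2\le m^2$. For each chosen root $e_i\mp e_j$ with $i,j\in I$, link $P_i$ to $\pm P_j$ and link $-P_i$ to $\mp P_j$. Each slope belongs to at most two links, and each point is linked to all but at most $\eta n+2$ points.

By Proposition \ref{parabola}, $\cP$ lies on the graph of a quadratic polynomial $f$. Since $\cP=-\cP$, the quadratic polynomial $f(x)+f(-x)$ has $m$ zeros. This is again a contradiction.
\end{proof}

\subsubsection{Arbitrary blocks}

In type $A$, let $Y$ be a largest block. In the other types, let $Y=\{i\mid x_i=0\}$, which may be empty. Put $k=n-|Y|\ge1$. Every root in $\Phi_J^+$ involves an index outside $Y$, so
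\begin{equation}\label{Nk}
N\le2nk.
\end{equation}

Call $\omega$ \emph{special} if $\omega=\lambda_1$, or if $G$ has type $A$ and $\omega\in\{\lambda_\ell,\lambda_1+\lambda_\ell\}$. The next proof compares neighbouring entries of the associated datum. It is a counting version of the integrality and distinctness arguments in \cite[Section 4]{CCHMW} and \cite[Section 3]{FN}.

\begin{prop}\label{defect}
There is an absolute constant $c_1>0$ with the following property. If $n$ is large and $\omega$ is not special, then every $\nu\in\Lambda_J$ satisfies at least one of
\[
\delta(\nu)\ge c_1N,\qquad \rk E_\nu\ge2^{\sqrt n/8},\qquad \rk E_\nu\ge(n/4)^{\lceil k/6\rceil}.
\]
\end{prop}

\begin{proof}
Suppose that both inequalities for the rank fail. By (\ref{Nk}), it suffices to show that $\delta(\nu)\gg nk$. By Lemma \ref{many}, we may assume that $b<(1-\eta)n$.

If $i$ and $i+1$ lie in the same block, then $y_i-y_{i+1}$ is a positive integer and is one of the factors in (\ref{weyl}). Call $i$ \emph{flat} if this integer is $1$, and \emph{steep} otherwise. Thus each index is flat, steep, or the last of its block. By (\ref{weyl}), there are fewer than $\sqrt n/8$ steep indices. Hence there are at least $\eta n/2$ flat ones.

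\medskip\noindent\textbf{Case 1:} $G$ is not of type $A$, and a block other than $Y$ has more than $n/2$ elements.

This block contains at least $n/3$ flat indices. For two of them with $i+2\le j$, the roots $e_i+e_{j+1}$ and $e_{i+1}+e_j$ lie in $\Phi_J^+$ and have the same value. So one of them is spare. Each root arises from at most two pairs $(i,j)$, and therefore $\delta(\nu)\gg n^2$.

\medskip\noindent\textbf{Case 2:} Case 1 does not hold, and $k\ge\sqrt n$.

Now every block has at least $k/2$ indices outside it. Let $i$ be flat and let $j$ lie in another block. If $|x_i-x_j|\ge2$, then
\[
\varphi_\nu(e_i-e_j)-\varphi_\nu(e_{i+1}-e_j)=\frac1{x_i-x_j}\notin\mathbb Z.
\]
If $j$ is flat, then $\varphi_\nu(e_i-e_j)=\varphi_\nu(e_{i+1}-e_{j+1})$. In either situation some root $e_{i'}-e_{j'}$ with $i'\in\{i,i+1\}$ and $j'\in\{j,j+1\}$ is spare.

For a given $i$, the remaining $j$ are non-flat indices in the at most two blocks with $|x_i-x_j|=1$. There are at most $\sqrt n/8+2\le k/4$ of them. Each root arises from at most eight pairs $(i,j)$. Therefore
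\[
\delta(\nu)\ge\frac18\cdot\frac{\eta n}2\cdot\frac k4.
\]

\medskip\noindent\textbf{Case 3:} $k<\sqrt n$.

Suppose that the $p$-th index of $Y$ is steep. Then the factors of (\ref{weyl}) from the roots $e_i-e_j$ with $i,j\in Y$ have product at least $\binom{|Y|}{p}\ge2^{\min(p,|Y|-p)}$. Hence $\min(p,|Y|-p)<\sqrt n/8$. So $Y$ contains a run $R$ of at least $n/2$ successive indices along which $y_i$ decreases in steps of $1$.

Let $x$ be the common value of $x_i$ on $Y$. For $j\notin Y$, the values $\varphi_\nu(e_i-e_j)$ with $i\in R$ form an arithmetic progression with difference $1/|x-x_j|$. Consider the following three kinds of indices $j\notin Y$.
\begin{itemize}
\item[(i)] $|x-x_j|\ge2$. No two successive terms of the progression are integers, so at least $n/5$ of its roots are spare.
\item[(ii)] $|x-x_j|=1$, the index $j+1$ is in the block of $j$, and $y_j-y_{j+1}\le n/4$. The progressions of $j$ and $j+1$ share at least $n/4$ terms, so at least $n/4$ of their roots are spare.
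\item[(iii)] $|x-x_j|=1$, the index $j+1$ is in the block of $j$, and $y_j-y_{j+1}>n/4$.
\end{itemize}
Any other $j\notin Y$ is the last index of a block with $|x-x_j|=1$, so there are at most two such indices. If these were all the indices outside $Y$, then $\omega$ would be special. So the three kinds account for at least $\max(1,k-2)\ge k/3$ indices.

By (\ref{weyl}) and our assumption on the rank, fewer than $k/6$ indices are of kind (iii). Thus at least $k/6$ are of kind (i) or (ii). No spare root is counted more than twice, and we obtain $\delta(\nu)\ge nk/60$.
\end{proof}

\subsection{Proof of the main theorem}

\noindent\textbf{Proof of Theorem \ref{main} for bounded $\ell$ or special $\omega$:}
If $\ell$ is bounded, then so is $N$, and both inequalities follow from $\rk E\ge1$ once $C$ is large. This covers the exceptional groups.

If $\omega$ is special, then $N<2\ell$, so (1) is trivial. For (2), only types $B$ and $D$ with $\omega=\lambda_1$ need to be considered. There $X$ is a smooth quadric in its standard embedding. Its Ulrich bundles are direct sums of spinor bundles, which have rank $2^{\lfloor(N-1)/2\rfloor}\ge N/2$ \cite[Proposition 2.5]{Be}.

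\medskip\noindent\textbf{Proof of Theorem \ref{main} for large $\ell$ and non-special $\omega$:}
Put $w=N/\ell$. We have $\ell\le n\le2\ell$ and $w\le\ell$, and (\ref{Nk}) gives $w\le4k$. Apply Proposition \ref{defect} to each $\nu\in\cM(E)$.

If some $E_\nu$ has rank at least $2^{\sqrt n/8}$, then $\rk E\ge n^{\log_2n}$ for large $n$. Both inequalities follow.

If some $E_\nu$ has rank at least $(n/4)^{\lceil k/6\rceil}$, then
\[
\rk E\ge\ell^{k/12}\ge\ell^{w/48}\qquad\text{and}\qquad\rk E\ge\frac{nk}{24}\ge\frac N{48}.
\]
Both inequalities follow, since $\frac12\log_2w-w/48$ is bounded above.

Otherwise $\delta(\nu)\ge c_1N\ge c_1wn/2$ for every $\nu\in\cM(E)$. The first assertion of Proposition \ref{growth} gives (2). Put $a=\lfloor\log_4(c_1w/576)\rfloor$. If $a\ge0$, the second assertion gives $\rk E\ge n^a\ge\ell^a$. If $a<0$, the bound $\rk E\ge\ell^a$ is trivial. Since $a\ge\frac12\log_2w-O(1)$, this proves (1).\qed

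\medskip\noindent\textbf{Proof of Corollary \ref{cor}:}
Since $N\ge\ell$, there are finitely many spaces $G/P$ of each dimension. The first assertion therefore follows from (2).

For $\ell\ge2$ we have $N\le\ell^3$, so $\rk E\le N^A$ and (1) give $\frac12\log_2(N/\ell)\le3A+C$. For $j\in J$ and $i\in[\ell]$, the sum of the simple roots along the path from $i$ to $j$ in the Dynkin diagram lies in $\Phi_J^+$. Each root arises at most twice in this way, so $|J|\le2N/\ell$.\qed

\begin{rem}\label{examples}
The following known bundles \cite{CM1,CM2} show the limits of Theorem \ref{main}. In each case (\ref{slope}) gives $T_\nu=[N]$. Coordinates are taken modulo $(1,\ldots,1)$.

On $F(1,n-1;n)$ with $\omega=(2,1,\ldots,1,0)$, the weight $\nu=(2n-2,n-2,\ldots,1,0)$ gives an Ulrich line bundle. On $Gr(k,n)$ with the Pl\"ucker polarization, put $q=n-k$ and
\[
\nu=(kq,\ldots,2q,q,\ q-1,\ldots,1,0).
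\]
Then $E_\nu$ is Ulrich of rank $q^{k(k-1)/2}$. This rank is $1$ for $k=1$, equals $N/2$ for $k=2$, and is polynomial in $N$ for each fixed $k$. Together with Corollary \ref{cor}, this shows that a family of Grassmannians in their Pl\"ucker embeddings has homogeneous Ulrich bundles of polynomially bounded rank exactly when $N/\ell$ is bounded.
\end{rem}

\end{document}
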